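# Marginally Projected Priors for Nonparametric Bayesian Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** A marginally specified prior combines an informative prior for some functionals with a nonparametric prior for everything else. The existing construction requires the density that the nonparametric prior induces on the functionals, and it does not ensure reliable inference about them. We remove both difficulties for functionals that are expectations. Given any prior on positive densities, any $k$ bounded statistics and any prior $P_1$ for their means, we construct by exponential tilting a prior whose marginal is exactly $P_1$ and whose posterior involves no induced density. Its integrated likelihood for the means is close to the normal likelihood built from the sample mean and covariance. For regular $P_1$ and well-conditioned statistics, the posterior is within $O(k/\sqrt n)$ of the corresponding normal law in total variation. These bounds hold sample by sample and do not involve the nonparametric prior, so they require no smoothness, posterior consistency or correct specification. No construction can extend the range $k=o(\sqrt n)$ in general. The loss in log marginal likelihood is logarithmic in $n$. In contrast, the existing construction applied to a mixture of product multinomials can be inconsistent for the one functional it specifies, once the number of variables grows faster than $\log n$.

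## 1 Introduction

A nonparametric prior $\pi_0$ for a density is usually selected for its support and its computational convenience. The quantities that a statistician knows something about, and eventually reports, are more often a vector $\theta$ of moments or marginal probabilities. Kessler, Hoff and Dunson (2015) proposed to keep the conditional law $\pi_0(\cdot\mid\theta)$ and to replace the law of $\theta$ by an elicited prior $P_1$. The resulting marginally specified prior (MSP) has density $p_1(\theta)/p_0(\theta)$ with respect to $\pi_0$, where $p_0$ is the density of $\theta$ under $\pi_0$.

Two problems remain. The first was identified by those authors: $p_0$ is rarely available, and estimating it is difficult unless $\theta$ has low dimension. The second is that an MSP leaves the integrated likelihood of $\theta$ unchanged, and this likelihood may be badly centered. Even for linear functionals, a nonparametric posterior that contracts at a nearly optimal rate can be biased (Rivoirard and Rousseau, 2012).

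The Dirichlet process itself satisfies a Bernstein–von Mises theorem at every distribution (Lo, 1983), but it does not produce densities. General theorems for priors on densities assume posterior contraction and a compatibility condition between the prior, the functional and the true density (Bickel and Kleijn, 2012; Castillo and Rousseau, 2015). Finite-sample versions also rest on regularity or concentration conditions involving the nuisance parameter (Panov and Spokoiny, 2015; Rosa, 2026). Ray and van der Vaart (2020) weaken the compatibility condition by perturbing the prior in a least favorable direction. Yiu et al. (2023) correct the posterior draws, and Díaz et al. (2019) and Susmann and Chambaz (2023) place a prior on a fluctuation of a fitted model.

Exponential tilting is a familiar way to impose moments (Csiszár, 1975; Efron and Tibshirani, 1996). It underlies the tilted empirical likelihood posterior of Schennach (2005) and Chib et al. (2018), and the projected posterior of Li et al. (2026). Closest to our construction are Kitamura and Otsu (2011) and Shin (2016), who tilt a Dirichlet process or a mixture so that it satisfies moment restrictions. The linear tilt below is theirs. We add a random quadratic tilt, and show that the combination makes inference about $\theta$ insensitive to the choice of $\pi_0$.

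Our main result is as follows. Let $\theta$ be the mean of a bounded statistic $\psi\in\mathbb R^k$, with sample mean $\bar\psi$ and sample covariance $S$. For **every** $\pi_0$ and **every** sample for which $S$ is nonsingular and the posterior exists, the new prior $\pi_1$ satisfies

$$
d_{TV}\big(\pi_1(\theta\in\cdot\mid y),\,N(\bar\psi,S/n)\big)\le C\,\frac{M^2+w+\sqrt B}{\sqrt n}.
$$

Here $C$ is universal, $M$ is the Mahalanobis radius of the range of $\psi$, $w$ measures the weight of $P_1$, and $B$ is proportional to a tuning constant. For well-conditioned statistics, $M^2$ is of order $k$. The condition $k^2\ll n$ is the one obtained by Katsevich (2023), up to model-dependent factors, for parametric models. Here it holds in the presence of an arbitrary infinite-dimensional nuisance prior. The proof uses posterior integration by parts, as in Diaconis and Ylvisaker (1979), and Stein's method with a cutoff, as in Rosa (2026). The point that allows us to drop all conditions on $\pi_0$ is that the required concentration follows from the same integration by parts, uniformly over the density being tilted.

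Section 2 defines the prior and describes posterior approximation. Section 3 proves the bound above, together with a likelihood approximation that applies to every $P_1$. Section 4 shows that little is lost in density estimation, and treats unbounded moments. Section 5 compares conditioning and projection for large contingency tables. Section 6 discusses what remains open.

## 2 Marginally projected priors: Construction and computation

We write $f[u]=\int uf\,d\mu$ for a density $f$ with respect to a $\sigma$-finite measure $\mu$ on $\mathcal Y$. The Frobenius norm is $\|\cdot\|$, the operator norm is $\|\cdot\|_{\rm op}$, and $C$ denotes a universal constant that may change from line to line.

### 2.1 Construction of a marginally projected prior

Let $\psi:\mathcal Y\to\mathbb R^k$ be measurable with $|\psi|\le R$. After removing a null set, we may assume that every value of $\psi$ lies in the support of $\mu\circ\psi^{-1}$. Let $\Theta$ be the interior of the convex hull of this support, assumed nonempty. The base prior $\pi_0$ is any distribution on strictly positive densities $g$, with $g(y)$ jointly measurable in $(g,y)$.

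For $\lambda\in\mathbb R^k$ and a symmetric $k\times k$ matrix $\eta$, consider

$$
f(y)\propto g(y)\exp\{\lambda^T\psi(y)+\psi(y)^T\eta\,\psi(y)\}.\tag{1}
$$

For fixed $(g,\eta)$, the map $\lambda\mapsto f[\psi]$ is a diffeomorphism of $\mathbb R^k$ onto $\Theta$ with derivative $\operatorname{Cov}_f\psi$ (Brown, 1986, Chapter 3). Let $f_{g,\eta,\theta}$ be the density (1) with mean $\theta$. It is the Kullback–Leibler projection of the quadratically tilted $g$ onto $\{f:f[\psi]=\theta\}$.

Fix $b>0$, and let $\rho(\eta)\propto e^{-b\|\eta\|}$ be a density on the symmetric matrices, a space of dimension $q=k(k+1)/2$. Given any probability measure $P_1$ on $\Theta$, the *marginally projected prior* $\pi_1$ is the law of $f_{g,\eta,\theta}$ when

$$
g\sim\pi_0,\qquad \eta\sim\rho,\qquad \theta\sim P_1\qquad\text{independently.}
$$

No relation between $P_1$ and $\pi_0$ is required, and $P_1$ may be singular.

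**Lemma 1.** *The law of $f[\psi]$ under $\pi_1$ is $P_1$. If $P_1$ has full support in $\Theta$, then every $L_1$-open set with positive $\pi_0$-probability has positive $\pi_1$-probability.*

*Proof.* The first claim holds by construction. The map $(\eta,\theta)\mapsto f_{g,\eta,\theta}$ is $L_1$-continuous and takes the value $g$ at $(0,g[\psi])$. Hence, given any $g$ in an open set, $f$ lies in that set with positive probability. ∎

### 2.2 Posterior approximation

Given a sample $y=(y_1,\dots,y_n)$, put $\ell=n^{-1}\sum_i\log(f/g)(y_i)$. If $P_1$ has a density $p_1$, the posterior of $(g,\lambda,\eta)$ is proportional to

$$
\pi_0(dg\mid y)\,\Psi\,d\lambda\,d\eta,\qquad \Psi=e^{n\ell}\,p_1(f[\psi])\,\det(\operatorname{Cov}_f\psi)\,\rho(\eta).\tag{2}
$$

A proposal $g^*$ from any kernel reversible for $\pi_0(\cdot\mid y)$ is therefore accepted with probability $1\wedge\Psi^*/\Psi$. The finite-dimensional pair $(\lambda,\eta)$ can be updated by any standard method. For general $P_1$ one works with $(g,\eta,\theta)$ and finds $\lambda$ by convex minimization.

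These steps require only integrals of explicit functions of $\psi$ against the current $g$. The induced density $p_0$ does not appear.

## 3 Inference for the specified functionals

Fix a sample whose covariance matrix $S=n^{-1}\sum_i(\psi(y_i)-\bar\psi)(\psi(y_i)-\bar\psi)^T$ is nonsingular. Then $\bar\psi\in\Theta$. Define

$$
z=S^{-1/2}(\psi-\bar\psi),\qquad M=\sup_{\mathcal Y}|z|,\qquad B=b\|S^{-1}\|_{\rm op},\qquad r(\theta)=\sqrt n\,|S^{-1/2}(\theta-\bar\psi)|.
$$

The sample means of $z$ and $zz^T$ are $0$ and $I$, so $M^2\ge k$.

In the proofs we write (1) as

$$
f=g\exp\{a^Tz+z^TAz-\kappa(a,A)\},\qquad A=S^{1/2}\eta S^{1/2}.
$$

Then $\ell=\operatorname{tr}A-\kappa(a,A)$, and the prior density $\tilde\rho$ of $A$ has a $B$-Lipschitz logarithm. Put

$$
\delta=f[z],\qquad x=z-\delta,\qquad \Sigma=f[xx^T],\qquad \Delta=f[zz^T]-I,
$$

so that $|\delta|\le M$ and $|x|\le 2M$. When the exponent is perturbed in a direction $u$, an expectation $f[v]$ changes at rate $\operatorname{Cov}_f(u,v)$. Consequently $\nabla_a\ell=-\delta$, $\nabla_A\ell=-\Delta$ and $\partial\delta/\partial a=\Sigma$. Using $\delta$ as a coordinate at fixed $A$ gives

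$$
\nabla_\delta\ell=-\Sigma^{-1}\delta,\qquad \partial\Sigma/\partial\delta_i=f[(\Sigma^{-1}x)_i\,xx^T].\tag{3}
$$

**Lemma 2.** *Let $h$ be a probability density on a Euclidean space with $\log h$ Lipschitz. Let $W$ be a bounded Lipschitz vector field along a block of the coordinates, and take derivatives in that block. Then*

$$
E_h[\operatorname{div}W+W\cdot\nabla\log h]=0.
$$

*If moreover $\operatorname{div}W\le c_1$ and $|\nabla\log h+nW|\le c_2$, then $(E_h|W|^2)^{1/2}\le\sqrt{c_1/n}+c_2/n$.*

*Proof.* The field $hW$ and its weak derivatives are integrable, so its divergence integrates to zero. Under the further conditions, this gives $nE_h|W|^2\le c_1+c_2(E_h|W|^2)^{1/2}$. Solving the quadratic inequality proves the bound. ∎

### 3.1 The integrated likelihood

The posterior of $\theta$ is proportional to $L(\theta)P_1(d\theta)$, where

$$
L(\theta)=\iint\prod_{i=1}^n f_{g,\eta,\theta}(y_i)\,\rho(\eta)\,d\eta\,\pi_0(dg)
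$$

does not depend on $P_1$. Our first theorem shows that, up to scale, it hardly depends on $\pi_0$ either.

**Theorem 1.** *Let $\epsilon=(M^2+\sqrt B)/\sqrt n$. For every $\pi_0$, the function $L$ is maximized at $\bar\psi$. If $L(\bar\psi)<\infty$, then for all $\theta\in\Theta$,*

$$
\left|\frac{L(\theta)}{L(\bar\psi)}-e^{-r(\theta)^2/2}\right|\le C\epsilon\,e^{-r(\theta)^2/(4M^2)}.
$$

*Proof.* Fix $g$, and put $L_g(\theta)=\int e^{n\ell}\rho(\eta)\,d\eta$. It suffices to prove the assertions for $L_g$, because $L=\int L_g\prod_i g(y_i)\,\pi_0(dg)$.

*Step 1: a global bound.* At fixed $A$, let $f_\delta$ be the density with $f_\delta[z]=\delta$, and let $\ell(A,\delta)$ be the corresponding value of $\ell$. The function $\log(f_0/f_\delta)$ is affine in $z$, and $z$ has mean zero both under $f_0$ and in the sample. Thus

$$
K:=\ell(A,0)-\ell(A,\delta)=\mathrm{KL}(f_0\,\|\,f_\delta).
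$$

Pinsker's inequality gives $|\delta|\le M\sqrt{2K}$. Since $r^2=n|\delta|^2$,

$$
nK\ge r^2/(2M^2).\tag{4}
$$

In particular $L_g$ is maximized at $\bar\psi$.

*Step 2: $L_g(\bar\psi)$ is finite.* Let $g'$ be a density with $g'/g$ bounded and $g'[z]=0$. Jensen's inequality gives

$$
\ell(A,0)\le\langle A,\,I-g'[zz^T]\rangle+\mathrm{KL}(g'\,\|\,g).
$$

We can make $g'[zz^T]$ arbitrarily close to $I$. To do so, average the normalized restrictions of $g$ to the sets $\{|z-z(y_i)|<\tau\}$ for small $\tau$, and restore the zero mean by mixing in a linear tilt of $g$ with weight $O(\tau)$. The last operation is possible because $\bar\psi\in\Theta$. Hence the positive part of $\ell(A,0)$ is $o(\|A\|)$, and $e^{n\ell(A,0)}\tilde\rho(A)$ is integrable. Let $\nu$ be its normalization. Then

$$
L_g(\theta)/L_g(\bar\psi)=E_\nu e^{-nK}.
$$

By (4) the theorem is immediate if $\epsilon>1$, so assume $\epsilon\le1$.

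*Step 3: the covariance is learned.* Write $\Delta_0=f_0[zz^T]-I$. Since $\ell(A,0)=\operatorname{tr}A-\min_a\kappa(a,A)$, we have $\nabla_A\ell(A,0)=-\Delta_0$. The derivative of $\Delta_0$ is the Schur complement $\kappa_{AA}-\kappa_{Aa}\kappa_{aa}^{-1}\kappa_{aA}$. It lies between $0$ and $\kappa_{AA}=\operatorname{Cov}_{f_0}(zz^T)$, whose trace is at most $M^4$. Lemma 2 with $W=\Delta_0$ yields

$$
E_\nu\|\Delta_0\|\le M^2/\sqrt n+B/n\le2\epsilon.\tag{5}
$$

*Step 4: expansion.* Put $t=\|\Delta_0\|+M|\delta|$, and let $\Sigma_s$ be the covariance of $z$ under $f_{s\delta}$. By (3),

$$
K=\int_0^1 s\,\delta^T\Sigma_s^{-1}\delta\,ds .
$$

Also by (3), $\|d\Sigma_s/ds\|_{\rm op}\le6M|\delta|$ as long as $\|\Sigma_s-I\|_{\rm op}\le1/2$.

Suppose $t\le1/36$. As $\Sigma_0=I+\Delta_0$, continuity gives $\|\Sigma_s-I\|_{\rm op}\le6t$ on $[0,1]$. Hence $|nK-r^2/2|\le6tr^2\le r^2/6$, and

$$
|e^{-nK}-e^{-r^2/2}|\le6t\,r^2e^{-r^2/3}.
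$$

If $t>1/36$, then by (4) the left side is at most $36t\,e^{-r^2/(2M^2)}$. Since $t\le\|\Delta_0\|+\epsilon r/M$ and $M\ge1$, both bounds are at most $C(\|\Delta_0\|+\epsilon)e^{-r^2/(4M^2)}$. Integrating over $\nu$ and using (5) completes the proof. ∎

The bound for $L_g$ shows that there is a universal $c_0>0$ such that

$$
L(\theta)\ge L(\bar\psi)/3\qquad\text{whenever }\epsilon\le c_0\text{ and }r(\theta)\le1,\tag{6}
$$

even if $L(\bar\psi)$ is infinite. By Fubini's theorem, $\int_\Theta L\,d\theta<\infty$ for $\mu^n$-almost every sample. The finiteness condition therefore holds for almost every sample with $\epsilon\le c_0$.

**Corollary 1.** *For any $P_1$, let $Q(d\theta)\propto e^{-r(\theta)^2/2}P_1(d\theta)$. Under the conditions of Theorem 1,*

$$
d_{TV}\big(\pi_1(\theta\in\cdot\mid y),Q\big)\le C\epsilon\,\frac{\int e^{-r^2/(4M^2)}\,dP_1}{\int e^{-r^2/2}\,dP_1}.
$$

*Proof.* The total variation distance between the normalizations of nonnegative functions $u$ and $v$ is at most $\int|u-v|/\int v$. ∎

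Thus the prior information is combined with the data as if $\bar\psi\sim N(\theta,S/n)$ had been observed. Consider fixed $\psi$ and $b$, and i.i.d. data under which $\psi$ has mean $\theta_0$ and nonsingular covariance. The bound is then $O_P(n^{-1/2})$ if $P_1$ has a bounded density that is bounded below near $\theta_0$. The same is true if $P_1$ concentrates within $O(n^{-1/2})$ of $\theta_0$, as when it summarizes an earlier study of comparable size.

### 3.2 Posterior normality in growing dimension

The ratio in Corollary 1 may grow exponentially with $k$. The next theorem avoids it.

Suppose that $P_1$ has a positive, continuously differentiable density $p_1$ on $\Theta$. For a positive density $f$ with $f[\psi]=\theta$, put $v_f=(\psi-\theta)^T\nabla\log p_1(\theta)$. We say that $P_1$ has *weight at most $w$* if, for all such $f$,

$$
f[\,|v_f|\,]\le w,\qquad\text{and}\qquad |S^{1/2}\nabla\log p_1(\theta)|\le w\ \text{ whenever }\operatorname{Cov}_f\psi\succeq S/2.\tag{7}
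$$

The uniform prior has weight zero. Products of Dirichlet priors are treated in Section 5.2.

**Theorem 2.** *Suppose that $P_1$ has weight at most $w$. For every $\pi_0$, and every sample for which $S$ is nonsingular and $\int L\,dP_1<\infty$,*

$$
d_{TV}\big(\pi_1(\theta\in\cdot\mid y),\,N(\bar\psi,S/n)\big)\le C\,\frac{M^2+w+\sqrt B}{\sqrt n}.
$$

*Proof.* By convexity of total variation, it suffices to prove the bound conditionally on $g$. Let $E$ denote this conditional posterior expectation, and let $\|\cdot\|_2$ be the associated root mean square. In this proof $\epsilon=(M^2+w+\sqrt B)/\sqrt n$, and we may assume $\epsilon\le1$. Let $\tilde p$ be the prior density of $\delta$.

*Step 1: concentration.* As in (2), the posterior density of $(a,A)$ is

$$
h\propto e^{n\ell}\,\tilde p(\delta)\,\det\Sigma\;\tilde\rho(A).
$$

Define

$$
J=x^T\Sigma^{-1}x-k+x^T\nabla\log\tilde p(\delta).
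$$

In a direction $u$, the matrix $\Sigma$ changes at rate $f[(u-f[u])xx^T]$ and $\delta$ changes at rate $f[ux]$. Hence $\log\{\tilde p(\delta)\det\Sigma\}$ changes at rate $f[uJ]$, and

$$
\nabla_a\log h=-n\delta+f[zJ],\qquad \nabla_A\log h=-n\Delta+f[zz^TJ]+\nabla\log\tilde\rho.\tag{8}
$$

However nearly singular $\Sigma$ may be, $x^T\Sigma^{-1}x$ is nonnegative with mean $k$. Therefore

$$
f[J]=0,\qquad f[\,|J|\,]\le2k+w\le2\epsilon\sqrt n .
$$

In particular $\log h$ is Lipschitz. The fields $\delta$ and $\Delta$ are bounded and Lipschitz, with $\operatorname{div}_a\delta\le M^2$ and $\operatorname{div}_A\Delta\le M^4$. Two applications of Lemma 2 give

$$
\|\delta\|_2\le\frac{M}{\sqrt n}+\frac{2M\epsilon}{\sqrt n}\le\frac{3M}{\sqrt n},\qquad 
\|\Delta\|_2\le\frac{M^2}{\sqrt n}+\frac{2M^2\epsilon\sqrt n+B}{n}\le3\epsilon .
$$

Put $T=\Sigma-I=\Delta-\delta\delta^T$. Since $\|\delta\delta^T\|\le M|\delta|$,

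$$
\|\delta\|_2\le3M/\sqrt n,\qquad \|T\|_2\le6\epsilon.\tag{9}
$$

*Step 2: an identity in the mean coordinates.* From now on, derivatives are taken with respect to $\delta$ at fixed $A$, unless indicated otherwise. Let $\phi=\phi_0(\|T\|)$, where $\phi_0$ is a fixed smooth function with values in $[0,1]$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$.

On $\{\|T\|\le1/2\}$ we have $I/2\preceq\Sigma\preceq3I/2$, and $|\nabla\log\tilde p|\le w$ by (7). On the same set, (3) shows that the derivative of $\Sigma$ along a unit vector $e$ has Frobenius norm at most $4M^2f[\,|e^T\Sigma^{-1}x|\,]\le4\sqrt2M^2$. Hence

$$
|\nabla\phi|\le CM^2,\qquad \phi\,|\nabla\log\tilde p|\le w,\qquad E(1-\phi)\le24\epsilon,\tag{10}
$$

where the last bound follows from (9) and Markov's inequality.

Let $U$ be a vector field that vanishes outside $\{\|T\|\le1/2\}$ and is bounded and Lipschitz as a function of $(a,A)$. Then $W=\Sigma^{-1}U$ has the same properties, and differentiation gives

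$$
\operatorname{div}_aW=\operatorname{div}U-f[(x^T\Sigma^{-1}x)(x^TW)].
$$

The last term cancels the determinant term of (8). Lemma 2 therefore yields

$$
nE[U^T\Sigma^{-1}\delta]=E[\operatorname{div}U+U^T\nabla\log\tilde p].\tag{11}
$$

*Step 3: a mixed moment.* Put $\xi=\sqrt n\,\delta$ and $D=\|\phi T\xi\|_2$. We claim that $D\le C\epsilon$. Take $U=\phi^2T^2\delta$ in (11). Since $T$ commutes with $\Sigma$, the left side is at least $\tfrac23D^2$. By (3),

$$
\operatorname{div}U=2\phi\,\nabla\phi^TT^2\delta+\phi^2\Big\{\|T\|^2+f[(x^T\Sigma^{-1}x)(x^TT\delta)]+f[(x^T\Sigma^{-1}Tx)(x^T\delta)]\Big\}.
$$

Where $\phi>0$, we have $x^T\Sigma^{-1}x\le8M^2$ and $|x^T\Sigma^{-1}Tx|\le4M|Tx|$. There we also have $f[\,|Tx|^2]\le\tfrac32\|T\|^2$, and $f[(x^Tv)^2]\le\tfrac32|v|^2$ for every vector $v$. By the Cauchy–Schwarz inequality, the last two terms in braces are at most $CM^2|T\delta|$ and $CM\|T\||\delta|$ respectively. With (9) and (10),

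$$
\tfrac23D^2\le E\|T\|^2+C(M^2+w)E[\phi|T\delta|]+CM\,E[\|T\||\delta|]\le C\epsilon^2+C\epsilon D .
$$

This proves the claim.

*Step 4: Stein's equation.* Let $H$ be smooth and compactly supported with $|H|\le1$, and let $Z\sim N(0,I_k)$. Following Barbour (1990), define

$$
G(\xi)=-\int_0^\infty\nabla_\xi\,E_ZH\big(e^{-s}\xi+\sqrt{1-e^{-2s}}\,Z\big)\,ds .
$$

This field has bounded derivatives and solves

$$
\operatorname{div}_\xi G-\xi^TG=H-E_ZH(Z).
$$

Gaussian integration by parts gives $|G|\le\int_0^\infty e^{-s}(1-e^{-2s})^{-1/2}ds=\pi/2$.

Take $U=\phi\,G(\xi)/\sqrt n$ in (11). Since $\Sigma^{-1}-I=-\Sigma^{-1}T$,

$$
E\big[\phi\,\{H(\xi)-E_ZH(Z)\}\big]=-E[\phi\,G^T\Sigma^{-1}T\xi]-n^{-1/2}E[G^T(\nabla\phi+\phi\nabla\log\tilde p)].
$$

By Step 3 and (10), the right side is at most $C\epsilon$ in absolute value. Removing the factor $\phi$ on the left costs at most $48\epsilon$. Taking the supremum over $H$ proves the theorem. ∎

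In the following corollary, the sample space, $k$, $\psi$, $\pi_0$, $P_1$, $b$ and the true distribution may all vary with $n$.

**Corollary 2.** *Let the data be i.i.d. from any $P\ll\mu$ under which $\psi$ has mean $\theta_0$ and nonsingular covariance $V_0$. Put $M_0=\sup|V_0^{-1/2}(\psi-\theta_0)|$. Suppose that $M_0^2=o(\sqrt n)$, $w=o_P(\sqrt n)$ and $b\|V_0^{-1}\|_{\rm op}=o(n)$. Then*

$$
d_{TV}\big(\pi_1(\theta\in\cdot\mid y),\,N(\bar\psi,V_0/n)\big)\to0\quad\text{in probability.}
$$

*Equal-tailed credible intervals for any linear combination of $\theta$ have asymptotically nominal coverage.*

*Proof.* A second moment calculation gives

$$
E_P\|V_0^{-1/2}SV_0^{-1/2}-I\|\le M_0^2/\sqrt n+k/n\to0 .
$$

Hence, with probability tending to one, $M\le3M_0$ and $B\le2b\|V_0^{-1}\|_{\rm op}$. Moreover, the Kullback–Leibler divergence between $N(0,S)$ and $N(0,V_0)$ tends to zero in probability. Now apply Theorem 2 and Pinsker's inequality. The coverage statement follows from the Berry–Esseen theorem, whose error is $O(M_0/\sqrt n)$. ∎

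If $\psi\in[0,1]^k$ and the eigenvalues of $V_0$ are bounded below, then $M_0^2=O(k)$. The dimension requirement is then $k=o(\sqrt n)$.

No construction with a prescribed marginal can weaken the requirement $M_0^2=o(\sqrt n)$ in general. Let $\mathcal Y$ have $k+1=2d$ points, let $\psi$ list the indicators of $k$ of them, and let $P_1$ be uniform. Here $\theta$ determines $f$, so only one prior has marginal $P_1$. Suppose that $d$ points have true probability $1/(4d)$ and the others have probability $3/(4d)$, so that $M_0^2=2k+1$. If $N$ observations fall in the first group, its total probability has a $\mathrm{Beta}(N+d,\,n-N+d)$ posterior. When $k/\sqrt n\to c>0$, the mean of this law exceeds $N/n$ by $(c/4+o_P(1))/\sqrt n$. The conclusion of Corollary 2 therefore fails.

## 4 Density estimation with marginally projected priors

### 4.1 The cost of projection

The preceding results would be of limited use if projection destroyed the advantages of $\pi_0$ as a prior for the density. Let $m_0(y)$ and $m_1(y)$ be the marginal likelihoods under $\pi_0$ and $\pi_1$. Their logarithms are the cumulative log scores of the respective predictive densities.

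**Theorem 3.** *For every $\pi_0$ and $P_1$, and every sample with $S$ nonsingular and $(M^2+\sqrt B)/\sqrt n\le c_0$,*

$$
m_1(y)\ge\tfrac13\,P_1(r\le1)\,\Big(1+\frac{2nR^2}{b}\Big)^{-q}\,m_0(y).
$$

*Proof.* At fixed $(g,\eta)$, the value $\theta=\bar\psi$ maximizes $\ell$ over $\lambda$. Comparison with $\lambda=0$ in (1) shows that this maximum is at least $-2R^2\|\eta\|$. Therefore

$$
L(\bar\psi)\ge m_0(y)\int e^{-2nR^2\|\eta\|}\rho(\eta)\,d\eta=m_0(y)\Big(\frac{b}{b+2nR^2}\Big)^{q}.
$$

Now integrate (6) against $P_1$. ∎

Let $\hat f_i$ be the predictive density under $\pi_1$ given $y_1,\dots,y_{i-1}$, and let $d_H^2(f,g)=\int(\sqrt f-\sqrt g)^2d\mu$.

**Corollary 3.** *Fix $\psi$, $b$ and $P_1$. Let the data be i.i.d. with density $f_*$, where $\operatorname{Cov}_{f_*}\psi$ is nonsingular and $P_1$ has a density bounded below near $f_*[\psi]$. If*

$$
\pi_0\{g:\mathrm{KL}(f_*\|g)\le\gamma_n^2\}\ge e^{-n\gamma_n^2},
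$$

*then $d_H^2\big(n^{-1}\sum_i\hat f_i,\,f_*\big)=O_P(\gamma_n^2+n^{-1}\log n)$.*

*Proof.* Put $X_j=\log\{\prod_if_*(y_i)/m_j(y)\}$ for $j=0,1$. Jensen's inequality gives $EX_0\le2n\gamma_n^2$, and the negative part of $X_0$ has mean at most one. Hence $X_0=O_P(n\gamma_n^2+1)$. Since $P_1(r\le1)$ is at least a constant times $n^{-k/2}$ with probability tending to one, Theorem 3 gives $X_1\le X_0+O_P(\log n)$.

As in Walker (2004), successive conditioning shows that

$$
e^{-X_1/2}\prod_i\{1-d_H^2(\hat f_i,f_*)/2\}^{-1}
$$

has mean one. Thus $\sum_id_H^2(\hat f_i,f_*)\le X_1+O_P(1)$. Convexity of $d_H^2$ finishes the proof. ∎

For example, Shen et al. (2013) verify the prior mass condition for Dirichlet process location mixtures of normals, at the minimax rate over Hölder classes up to logarithms. After projection, the averaged predictive density retains these adaptive rates.

### 4.2 Example: Means and variances

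Prior information about means and variances on a Euclidean space corresponds to $\psi(y)=(y_j,y_j^2)_j$, which is unbounded. A random truncation handles this case with a prior that does not depend on $n$.

Let $\psi$ now be arbitrary. For integers $R$, put $\mathcal Y_R=\{|\psi|\le R\}$, and let $\Theta_R$ be the corresponding set of means. Suppose that $P_1$ has a bounded density $p_1$ vanishing outside some $\Theta_{R_0}$. Independently of $(g,\eta,\theta)$, draw an integer $R\ge R_0$ with probability proportional to $e^{-R}$. Restrict $g$ to $\mathcal Y_R$, renormalize, and apply the construction of Section 2.1. The marginal of $\theta$ is still $P_1$.

**Corollary 4.** *Let the data be i.i.d. from any $P\ll\mu$ with $E_P|\psi|^4<\infty$ and nonsingular $V_0$. Suppose that $p_1$ is continuous and positive at $\theta_0\in\Theta_{R_0}$. Then, for every $\pi_0$, the conclusions of Corollary 2 hold.*

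*Proof.* Let $R_n\ge R_0$ be the smallest integer such that $\mathcal Y_{R_n}$ contains the sample. The moment condition gives $R_n=o_P(n^{1/4})$. Let $L_R$ be the integrated likelihood given $R$. It vanishes for $R<R_n$. For $R\ge R_n$ and fixed $(g,\lambda,\eta)$, the likelihood is nonincreasing in $R$. Maximizing over $\lambda$ and integrating over $(g,\eta)$ gives

$$
L_R(\theta)\le L_R(\bar\psi)\le L_{R_n}(\bar\psi).
$$

By (6), with probability tending to one, $\int L_{R_n}dP_1$ is at least a constant times $n^{-k/2}L_{R_n}(\bar\psi)$. The posterior probability of $R>R_n+k\log n$ is therefore $O_P(n^{-k/2})$.

Uniformly over $R_n\le R\le R_n+k\log n$, we have $M^2=o_P(\sqrt n)$. Theorem 2 with the uniform prior on $\Theta_R$ shows that the normalized $L_R$ is within $o_P(1)$ of $N(\bar\psi,S/n)$ in total variation. This remains true after multiplying by $p_1$ and renormalizing, since $p_1$ is bounded and is continuous and positive at $\theta_0$. Finally, $S\to V_0$, and the central limit theorem gives the coverage statement. ∎

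In particular, $\pi_0$ may be the conjugate normal–inverse-Wishart Dirichlet process mixture, in any dimension and with any hyperparameters. Inference for the means and variances is then asymptotically valid at every density with finite eighth moments whose means and variances lie where $p_1$ is positive and continuous.

## 5 Marginally projected priors for contingency table data

### 5.1 Conditioning a canonical mixture prior

A standard prior for large tables is the mixture of product multinomials of Dunson and Xing (2009). For $p=2d$ binary variables coded as $\pm1$, take

$$
g(y)=\sum_l\omega_l\prod_{j=1}^p\frac{1+\beta_{lj}y_j}{2}.
$$

The $\beta_{lj}$ are independent and uniform on $(-1,1)$. The weights are independent of them and have an arbitrary fixed law. Let $\theta=g[y_1y_2]$.

Chandra et al. (2023) showed that posterior clustering can degenerate when the dimension grows at fixed sample size. The next result shows that even a two-way margin is affected, in much lower dimension, and that an MSP does not repair it.

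**Proposition 1.** *Suppose that the $d$ consecutive pairs of variables are truly independent, each with uniform margins and correlation $\tau\in(0,1)$. If $p/\log n\to\infty$, then*

$$
\liminf_n E_P\,\pi_0(\theta\le\tau/2\mid y)\ge\tau/4 .
$$

*The MSP posterior for $\theta$ is also inconsistent whenever $p_1/p_0$ is bounded away from zero on $(-1,\tau/2]$ and bounded above near $\tau$.*

*Proof.* Condition on the weights and the class labels. Let $\mathcal C_l$ be the set of observations in class $l$, and let $n_l$ be its size. The $\beta_{lj}$ are then independent with means $\sum_{i\in\mathcal C_l}y_{ij}/(n_l+2)$. Define

$$
\Gamma_{ii'}=\frac1d\sum_{j=1}^dy_{i,2j-1}\,y_{i',2j},\qquad \zeta=\max_{i,i'}|\Gamma_{ii'}-\tau1(i=i')| .
$$

Hoeffding's inequality gives $E_P\zeta\le\{2\log(2n^2)/d\}^{1/2}\to0$. The conditional posterior mean of $d^{-1}\sum_jg[y_{2j-1}y_{2j}]$ is

$$
\sum_l\frac{\omega_l}{(n_l+2)^2}\sum_{i,i'\in\mathcal C_l}\Gamma_{ii'}\le\sum_l\omega_l\frac{\tau n_l+\zeta n_l^2}{(n_l+2)^2}\le\frac\tau8+\zeta .
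$$

By symmetry among the pairs, $E_PE(\theta\mid y)\le\tau/8+o(1)$. Put $s=E_P\,\pi_0(\theta\le\tau/2\mid y)$. Since $\theta\ge-1$, we have $-s+(1-s)\tau/2\le\tau/8+o(1)$, which proves the first claim.

The MSP posterior is this posterior reweighted by $p_1/p_0$. The posterior odds of a small neighborhood of $\tau$ against $(-1,\tau/2]$ are thus at most a constant divided by $\pi_0(\theta\le\tau/2\mid y)$. They remain bounded with probability bounded away from zero. ∎

For Dirichlet process weights with concentration one, the formula of Cifarelli and Regazzini (1990) gives

$$
p_0(\theta)=\pi^{-1}\sin(\pi F(\theta))\exp\Big\{-\int\log|\theta-u|\,dF(u)\Big\},
$$

where $F$ is the distribution function of $\beta_{11}\beta_{12}$. The density $-\tfrac12\log|u|$ of $F$ is square integrable. Hence $p_0$ is bounded above, and locally bounded below on $(-1,1)$. The proposition therefore applies to the uniform $p_1$, even if $p_0$ is computed exactly.

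Projecting the same base prior gives a different outcome. By Theorem 2, the posterior of $\theta$ is within $O_P(n^{-1/2})$ of its normal approximation, however large $p$ is.

### 5.2 Specifying many margins

Let $\psi$ list the indicators of the univariate margins of a finite table, omitting one category per variable. Let $P_1$ be a product of Dirichlet distributions with parameters $\alpha_{jc}$, which may have different total concentrations. Then

$$
v_f=\sum_{j,c}(\alpha_{jc}-1)\{1(y_j=c)/\theta_{jc}-1\},
$$

so $f[\,|v_f|\,]\le2\sum_{j,c}|\alpha_{jc}-1|$.

Let $s_0$ be the smallest sample standard deviation among the indicators $1(y_j=c)$. If $\operatorname{Cov}_f\psi\succeq S/2$, then $\theta_{jc}\ge s_0^2/2$ and $|S^{1/2}\nabla\log p_1|^2\le2\operatorname{Var}_fv_f$. Thus (7) holds with

$$
w=2s_0^{-1}\sum_{j,c}|\alpha_{jc}-1| .
$$

With boundedly many categories per variable, bounded $\alpha_{jc}$, fixed $b$ and $\|S^{-1}\|_{\rm op}=O(1)$, Theorem 2 gives joint normality of all margins when $p=o(\sqrt n)$. The table itself may have far more cells than there are observations.

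The quadratic tilt can be expensive to normalize in such a table. For inference on individual margins it can be omitted, because the mean of an indicator determines its variance.

**Proposition 2.** *Let $\mathcal Y$ be finite, and use the construction of Section 2.1 with $\eta=0$. Suppose that $p_1$ is positive and continuously differentiable, and that $f[\,|v_f|\,]\le w$ for all positive $f$. Let $\mathcal E$ be an event whose indicator is an affine function of $\psi$. Let $t=f[1_{\mathcal E}]$, let $\bar t\in(0,1)$ be the sample frequency of $\mathcal E$, and put $s^2=\bar t(1-\bar t)$. For every $\pi_0$,*

$$
E[(t-\bar t)^2\mid y]^{1/2}\le\frac1{2\sqrt n}+\frac{k+w}{n},\qquad 
d_{TV}\big(\pi_1(t\in\cdot\mid y),\,N(\bar t,s^2/n)\big)\le\frac{C(k+w)}{s^2\sqrt n}.
$$

*Proof.* Condition on $g$, and choose affine coordinates with $\psi_1=1_{\mathcal E}$. Let $h$ be the posterior density of $\lambda$. The calculation leading to (8) needs no standardization, and it shows that $\log h$ is Lipschitz with

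$$
\frac{\partial\log h}{\partial\lambda_1}=-n(t-\bar t)+f[1_{\mathcal E}J],\qquad \big|f[1_{\mathcal E}J]\big|\le k+w .
$$

Also $\partial t/\partial\lambda_1=t(1-t)\le1/4$. Lemma 2 gives the first bound.

Put $\xi=\sqrt n(t-\bar t)/s$. For smooth $H$ with $|H|\le1$, the equation $G'-\xi G=H-E_ZH(Z)$ has a solution with $|G|\le\sqrt{2\pi}$ and $|G'|\le4$ (Chen et al., 2011, Lemma 2.4). Lemma 2 with $W=G(\xi)$ gives

$$
E[G'(\xi)-\xi G(\xi)]=E\Big[G'(\xi)\Big\{1-\frac{t(1-t)}{s^2}\Big\}\Big]-\frac{E\big[G(\xi)\,f[1_{\mathcal E}J]\big]}{s\sqrt n}.
$$

Since $|t(1-t)-s^2|\le|t-\bar t|$, the second bound follows from the first. Both bounds survive averaging over $g$. ∎

With univariate margins and $\eta=0$, the projection is iterative proportional fitting of $g$ to the margins $\theta$. All log-linear interactions of order two or more keep exactly their $\pi_0$-distribution. A tilted mixture of products is again a mixture of products, so for a finite mixture, evaluating $\Psi$ in (2) takes time polynomial in $k$ and the number of components. For bounded Dirichlet parameters and boundedly many categories, each marginal posterior concentrates at the sample frequencies when $p=o(n)$. When $p=o(\sqrt n)$, it is asymptotically normal for every category whose frequency stays away from zero and one.

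## 6 Discussion

For functionals that are expectations, the prior for the functionals and the prior for the rest of the distribution can be chosen separately. Projection gives the prescribed marginal exactly and makes the integrated likelihood approximately normal with the empirical covariance. It achieves this for every base prior, in the largest dimension that is possible in general, at a logarithmic cost in prediction.

The quadratic tilt is what supplies the correct covariance. Without it, a degenerate $\pi_0$ would give a $k$-parameter exponential family, whose posterior variance is generally wrong under misspecification. The tilt may nevertheless be very small a priori. Its expected norm is $q/b$, and for fixed $\psi$ Corollary 2 permits any $b=o(n)$.

Several limitations remain. Unlike an MSP, the projected prior does not preserve $\pi_0(\cdot\mid\theta)$, and Proposition 1 shows that preserving it can be harmful. Our results extend by the delta method to smooth functions of finitely many expectations, but they do not cover quantiles or infinite-dimensional margins. For unbounded statistics we have assumed that $P_1$ has bounded support. Corollary 3 concerns the averaged predictive density, and we have not shown that contraction of the full posterior is inherited from $\pi_0$. Finally, we have made no claim about the mixing time of the sampler in Section 2.2.
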